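\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Large deviations for the SYK model]{Large deviations for the quadratic SYK model:\\ a short proof by volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Tian and Wei proved a \emph{large deviation principle} (LDP) for the empirical measure of eigenvalues of the quadratic Gaussian SYK model. Their proof analyses the joint eigenvalue density of a Gaussian antisymmetric matrix. We give a short proof of the full theorem that needs neither this density nor any other result on random matrices. The upper and lower bounds both come from one volume estimate, which is obtained by rounding the coordinates of a few vectors.
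\end{abstract}
\maketitle

\section{Introduction}

The purpose of this article is to give an elementary proof of the large deviation principle of \cite{FTW3} for the spectrum of the SYK model.

Let $n$ be even, and let $\psi_1,\dots,\psi_n$ be Hermitian matrices of size $L_n=2^{n/2}$ with $\psi_k\psi_l+\psi_l\psi_k=2\delta_{kl}$. The Gaussian SYK Hamiltonian is
\[
H=i^{[q_n/2]}\binom{n}{q_n}^{-1/2}\sum_{1\le i_1<\dots<i_{q_n}\le n}g_{i_1\cdots i_{q_n}}\psi_{i_1}\cdots\psi_{i_{q_n}},
\]
where the couplings $g_{i_1\cdots i_{q_n}}$ are independent standard real Gaussian variables. Its eigenvalues $\lambda_1\ge\dots\ge\lambda_{L_n}$ define the random measure
\[
\rho_n=\frac1{L_n}\sum_{j=1}^{L_n}\delta_{\lambda_j}.
\]
We regard $\rho_n$ as a point of the space $M_1(\R)$ of Borel probability measures. The weak topology on this space is given by the metric $d_{BL}(\rho,\rho')=\sup_f|\int f\,d\rho-\int f\,d\rho'|$, where $f$ ranges over the $1$-Lipschitz functions with $|f|\le1$.

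Feng, Tian and Wei studied $\rho_n$ in three papers. In \cite{FTW1} they found its almost sure limit $\rho_\infty$, which depends on $\lim q_n^2/n$. In \cite{FTW2} they proved a central limit theorem for linear statistics. In \cite{FTW3} they proved an LDP for $q_n=2$, which is our subject, and a concentration inequality for general $q_n$.

Limits in $n$ are taken along even integers, and $\ln0=-\infty$. For the terminology of large deviations, see \cite{DZ}.

\subsection{Large deviations}
Let $q_n=2$ and $N=\binom n2$. Let $V_n$ be the $N$-dimensional Euclidean space of real antisymmetric $n\times n$ matrices, with inner product $\langle A,B\rangle=\sum_{k<l}A_{kl}B_{kl}$ and norm $|A|$. Then
\[
H=i\sum_{k<l}G_{kl}\psi_k\psi_l,\qquad\text{where } G\in V_n,\quad G_{kl}=N^{-1/2}g_{kl}\ \ (k<l).
\]
Denote the eigenvalues of $A\in V_n$ by $\pm i\mu_j(A)$, with $\mu_1(A)\ge\dots\ge\mu_{n/2}(A)\ge0$, and set $\mu_j(A)=0$ for $j>n/2$. Note that $|A|^2=\sum_j\mu_j(A)^2$.

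As in \cite{FTW3}, we use the auxiliary space
\[
X=\Big\{(x_j)_{j\ge0}:\ x_1\ge x_2\ge\dots\ge0,\ \ \sum_{j\ge1}x_j^2\le x_0<\infty\Big\}
\]
with the metric $d(x,y)=\sup_{j\ge0}|x_j-y_j|$, and the functions
\[
J(x)=x_0-\sum_{j\ge1}x_j^2,\qquad I(x)=x_0-1-\ln J(x).
\]
For $A\in V_n$ put $\gamma(A)=(|A|^2,\mu_1(A),\mu_2(A),\dots)\in X$, and let $\gamma_n=\gamma(G)$.

\begin{prop}[{\cite[Proposition 1]{FTW3}}]\label{aux}
The sequence $\gamma_n$ satisfies the LDP in $(X,d)$ with speed $n^2/4$ and good rate function $I$.
\end{prop}

For $x\in X$, let $\varphi(x)$ be the law of $\sqrt{J(x)}\,Z+\sum_{j\ge1}x_ja_j$. Here $Z$ is standard Gaussian, the $a_j$ are uniform signs, all are independent, and the series converges in $L^2$. Thus $\varphi(x)$ has variance $x_0$ and Fourier transform
\begin{equation}\label{fourier}
\widehat{\varphi(x)}(s)=e^{-J(x)s^2/2}\prod_{j\ge1}\cos(sx_j).
\end{equation}

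\begin{thm}[{\cite[Theorem 1]{FTW3}}]\label{main}
The map $\varphi:X\to M_1(\R)$ is injective. For $q_n=2$, the sequence $\rho_n$ satisfies the LDP in $(M_1(\R),d_{BL})$ with speed $n^2/4$ and good rate function
\[
\widetilde I(\rho)=\begin{cases}I(\varphi^{-1}(\rho)),&\rho\in\varphi(X),\\ +\infty,&\rho\notin\varphi(X).\end{cases}
\]
\end{thm}

The only earlier proof that we know is that of \cite{FTW3}. It starts from the joint density of the $\mu_j(G)$ and its normalization by Selberg's integral. It then estimates the Vandermonde factor from above and from below, which requires separating the large eigenvalues from each other and from the rest.

We work in $V_n$ instead. The density of $G$ depends only on the norm, and this gives the term $x_0-1$ of $I(x)$. The term $-\ln J(x)$ comes from the volume of the set of $A$ with $\gamma(A)$ near $x$. This set is covered by $e^{o(N)}$ balls of radius slightly larger than $\sqrt{J(x)}$, and it contains most of one ball of radius $\sqrt{J(x)}$. Lemma \ref{cover} below yields both facts.

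Several ingredients are borrowed. The passage from $X$ to $M_1(\R)$, including the factorization of \eqref{fourier} and the use of its zeros, is due to \cite{FTW3}, as is the exponential tightness bound. We reprove these steps, shortening them by means of the inequality $x_j^2\le x_0/j$. Johnston, Kabluchko and Prochno \cite{JKP} use a similar passage for random projections of the cube. Nets of low-rank matrices are a standard tool (see Cand\`es and Plan \cite{CP}), and they have served for deviation upper bounds in the work of Cook and Dembo \cite{CD} and of Neeman, Radin and Sadun \cite{NRS}. Translation by a fixed matrix is a classical way to get lower bounds; see, for example, \cite{Au}. Finally, Chatterjee and Varadhan \cite{CV} proved an LDP for the eigenvalues of order $n$ of a Wigner matrix, under a tail assumption that excludes Gaussian entries.

\subsection{Concentration of measure theorem}
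For completeness we also include the second result of \cite{FTW3}. Its hypothesis holds for the limits found in \cite{FTW1}. We claim nothing new for its proof, and it plays no part in the proof of Theorem \ref{main}.

\begin{thm}[{\cite[Theorem 2]{FTW3}}]\label{conc}
Let $0<q_n\le n/2$, and suppose that $\rho_n$ converges in probability to a deterministic $\rho_\infty\in M_1(\R)$. For each $a>0$ there is $c(a)>0$ such that, for all $n$,
\[
\PP\big(d_{BL}(\rho_n,\rho_\infty)>a\big)\le2e^{-c(a)\binom n{q_n}}.
\]
\end{thm}

\section{Large deviation principle for $q_n=2$}
We first prove the volume estimate, then Proposition \ref{aux}, and then Theorem \ref{main}. We use the speed $N/2$, which is equivalent to $n^2/4$.

\subsection{A volume inequality}
For $u,v\in\R^n$ put $u\wedge v=uv^T-vu^T\in V_n$, so that $|u\wedge v|\le|u||v|$. By the spectral theorem, for each $A\in V_n$ there is an orthonormal basis $e_1,f_1,\dots,e_{n/2},f_{n/2}$ of $\R^n$ such that
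\begin{equation}\label{normal}
A=\sum_{j=1}^{n/2}\mu_j(A)\,e_j\wedge f_j.
\end{equation}
Let $\vol$ be Lebesgue measure on $V_n$, normalized so that a ball of radius $r$ has volume $r^N$.

\begin{lem}\label{cover}
For fixed $t,b>0$ and a fixed integer $k\ge1$,
\[
\vol\Big\{A\in V_n:\ |A|^2\le t,\ \ \sum_{j>k}\mu_j(A)^2\le b\Big\}\le b^{N/2}e^{o(N)}.
\]
\end{lem}

\begin{proof}
Let $n\ge2k$. By \eqref{normal}, each $A$ in this set is within distance $\sqrt b$ of $\sum_{j\le k}u_j\wedge v_j$, where $u_j=\sqrt{\mu_j(A)}\,e_j$ and $v_j=\sqrt{\mu_j(A)}\,f_j$ have length at most $R=t^{1/4}$. Round every coordinate of these $2k$ vectors towards zero to a multiple of $1/n$. Each vector moves by at most $n^{-1/2}$ and does not become longer, so the sum moves by at most $2kRn^{-1/2}$. The rounding has at most $(2Rn+1)^{2kn}$ possible outcomes. Covering the set with one ball for each outcome, we bound its volume by
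\[
(2Rn+1)^{2kn}\big(\sqrt b+2kRn^{-1/2}\big)^N=b^{N/2}e^{o(N)}.\qedhere
\]
\end{proof}

\subsection{LDP in an auxiliary space}
We use the standard criterion \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}. It says that $\gamma_n$ satisfies the LDP with speed $N/2$, and that $I$ is its good rate function, if the following two conditions hold.
\begin{itemize}
\item[(i)] For each $x\in X$, the lower and upper limits in $n$ of $\frac2N\ln\PP(d(\gamma_n,x)<\epsilon)$ both tend to $-I(x)$ as $\epsilon\downarrow0$.
\item[(ii)] There are compact sets $K_t\subset X$ such that $\limsup_n\frac2N\ln\PP(\gamma_n\notin K_t)$ tends to $-\infty$ as $t\to\infty$.
\end{itemize}

\subsubsection{Lower and upper bounds}
The ordinary volume of the unit ball of $\R^N$ is $\pi^{N/2}/\Gamma(N/2+1)$. Hence the density of $G$ with respect to $\vol$ is
\[
c_Ne^{-N|A|^2/2},\qquad c_N=\frac{(N/2)^{N/2}}{\Gamma(N/2+1)}=e^{N/2+o(N)},
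\]
by Stirling's formula. Fix $x\in X$ and let $E_\epsilon=\{A\in V_n:d(\gamma(A),x)<\epsilon\}$. On this set $|A|^2$ is within $\epsilon$ of $x_0$, so
\begin{equation}\label{density}
e^{\frac N2(1-x_0-\epsilon)+o(N)}\vol(E_\epsilon)\le\PP(G\in E_\epsilon)\le e^{\frac N2(1-x_0+\epsilon)+o(N)}\vol(E_\epsilon).
\end{equation}

For the lower bound we may assume that $r:=\sqrt{J(x)}>0$. Choose $D\in V_n$ with $\mu_j(D)=x_j$ for $1\le j\le n/2$, and let $U$ be uniform in the unit ball of $V_n$. For $0<\delta<1$ we have
\begin{gather*}
\PP(|U|\le1-\delta)=(1-\delta)^N,\qquad \E\langle D,U\rangle^2=\frac{|D|^2\,\E|U|^2}N\le\frac{x_0}N,\\
\PP(\mu_1(U)\ge\delta)\le(1-\delta^2)^{N/2}e^{o(N)}.
\end{gather*}
The second formula follows from rotation invariance, and the third from Lemma \ref{cover} with $k=t=1$ and $b=1-\delta^2$. Thus $|U|\to1$, $\langle D,U\rangle\to0$ and $\mu_1(U)\to0$ in probability. It follows that, in probability,
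\begin{gather*}
|D+rU|^2\longrightarrow\sum_{j\ge1}x_j^2+r^2=x_0,\\
\sup_{j\ge1}|\mu_j(D+rU)-x_j|\le r\mu_1(U)+x_{n/2+1}\longrightarrow0.
\end{gather*}
In the last line we applied Weyl's inequality to $iD$ and $i(D+rU)$: the ordered eigenvalues of two Hermitian matrices differ by at most the operator norm of their difference. Therefore $\PP(D+rU\in E_\epsilon)\to1$, and so $\vol(E_\epsilon)\ge\frac12r^N$ for large $n$. By \eqref{density},
\[
\liminf_{n\to\infty}\frac2N\ln\PP(G\in E_\epsilon)\ge-I(x)-\epsilon.
\]

For the upper bound, take any $b>J(x)$ and choose $k\ge1$ with $x_0-\sum_{j=1}^kx_j^2<b$. If $\epsilon$ is small, this inequality persists on the ball of radius $\epsilon$ about $x$. At the point $\gamma(A)$, for $A\in E_\epsilon$, it reads $\sum_{j>k}\mu_j(A)^2<b$. Lemma \ref{cover} with $t=x_0+\epsilon$, together with \eqref{density}, gives
\[
\limsup_{n\to\infty}\frac2N\ln\PP(G\in E_\epsilon)\le1-x_0+\epsilon+\ln b.
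\]
Let $\epsilon\downarrow0$ and then $b\downarrow J(x)$. This proves (i), including the case $J(x)=0$.

\subsubsection{Compactness}
For $t>0$ let $K_t=\{x\in X:x_0\le t\}$. Since $jx_j^2\le x_1^2+\dots+x_j^2$, we have
\begin{equation}\label{decay}
x_j^2\le t/j\qquad(x\in K_t,\ j\ge1).
\end{equation}
So $K_t$ lies in the compact product $[0,t]\times\prod_{j\ge1}[0,\sqrt{t/j}]$. The metric $d$ induces the product topology there, because the side lengths tend to zero. The set $K_t$ is cut out by the closed conditions $x_k\ge x_{k+1}$ and $\sum_{j=1}^kx_j^2\le x_0$ for $k\ge1$, hence it is compact.

\subsubsection{Exponential tightness}
The variable $N|G|^2$ is a sum of $N$ squares of independent standard Gaussians. By Markov's inequality,
\[
\PP(\gamma_n\notin K_t)=\PP(|G|^2>t)\le e^{-Nt/4}\,\E e^{N|G|^2/4}=e^{-Nt/4}\,2^{N/2}.
\]
This gives (ii), and Proposition \ref{aux} is proved.\qed

\subsection{Proof of Theorem \ref{main}}
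By the contraction principle \cite[Theorem 4.2.1]{DZ}, if $\varphi$ is continuous, then $\varphi(\gamma_n)$ satisfies the LDP with the same speed as $\gamma_n$ and with good rate function $\rho\mapsto\inf\{I(x):\varphi(x)=\rho\}$. So it suffices to check the following three facts.

\emph{We have $\rho_n=\varphi(\gamma_n)$.} This is the usual diagonalization of free fermions. Put $\psi(u)=\sum_ku_k\psi_k$ for $u\in\R^n$. Then $\psi(u)^2=|u|^2$, and for orthogonal $u,v$,
\[
\psi(u)\psi(v)=-\psi(v)\psi(u)=\sum_{k<l}(u\wedge v)_{kl}\psi_k\psi_l.
\]
Applying \eqref{normal} to $G$ gives $H=\sum_j\mu_j(G)S_j$, where the $S_j=i\psi(e_j)\psi(f_j)$ are commuting Hermitian involutions. Conjugation by $\psi(e_j)$ changes the sign of $S_j$ and fixes the others, so all $2^{n/2}$ joint eigenspaces have the same dimension. Hence $\rho_n$ is the law of $\sum_j\mu_j(G)a_j$ for fixed $G$. This law is $\varphi(\gamma_n)$, because $J(\gamma_n)=0$.

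\emph{The map $\varphi$ is continuous.} With $h(u)=e^{u^2/2}\cos u$, formula \eqref{fourier} becomes
\[
\widehat{\varphi(x)}(s)=e^{-x_0s^2/2}\prod_{j\ge1}h(sx_j).
\]
Fix $s$ and $t$. Since $h(u)=1+O(u^4)$ on bounded intervals, \eqref{decay} gives $h(sx_j)=1+O(j^{-2})$ uniformly on $K_t$. The product therefore converges uniformly on $K_t$, and is continuous there. Every convergent sequence in $X$ lies in some $K_t$, so L\'evy's continuity theorem gives the claim.

\emph{The map $\varphi$ is injective.} Suppose that $\varphi(x)=\varphi(y)$ and $x\ne y$. Comparing variances gives $x_0=y_0$. Let $k\ge1$ be the first index with $x_k\ne y_k$, say $x_k>y_k$. The first $k-1$ cosines in \eqref{fourier} have isolated zeros, so by continuity in $s$ we may cancel them:
\[
e^{-J(x)s^2/2}\prod_{j\ge k}\cos(sx_j)=e^{-J(y)s^2/2}\prod_{j\ge k}\cos(sy_j)\qquad(s\in\R).
\]
At $s=\pi/(2x_k)$ the left side vanishes. The right side is positive, since $0\le sy_j<\pi/2$ for $j\ge k$ and $\sum_jy_j^2<\infty$. This contradiction completes the proof.\qed

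\section{Concentration of measure theorem for general $q_n$}
We follow \cite{FTW3}; the method goes back to Guionnet and Zeitouni \cite{GZ}.

\begin{proof}[Proof of Theorem \ref{conc}]
Put $M=\binom n{q_n}$. Since $n$ is even, a nonempty product of distinct $\psi_k$ anticommutes with some $\psi_l$, and so has trace zero. Hence the $M$ Hermitian involutions $i^{[q_n/2]}\psi_{i_1}\cdots\psi_{i_{q_n}}$ are orthonormal for $L_n^{-1}\Tr(AB)$. Let primes denote the objects built from a second vector of couplings $g'$. The Cauchy--Schwarz inequality and the Hoffman--Wielandt inequality \cite[Lemma 2.1.19]{AGZ} give, in turn,
\[
d_{BL}(\rho_n,\rho_n')^2\le\frac1{L_n}\sum_j(\lambda_j-\lambda_j')^2\le\frac1{L_n}\Tr\big[(H-H')^2\big]=\frac{|g-g'|^2}M.
\]
Thus $F=d_{BL}(\rho_n,\rho_\infty)$ is an $M^{-1/2}$-Lipschitz function of $g$. For such a function, the Gaussian concentration inequality \cite{Led} states that $\PP(F>\E F+r)\le e^{-Mr^2/2}$ for all $r>0$. Since $F\le2$ and $F\to0$ in probability, there is $n_0$ such that $\E F\le a/2$ for $n>n_0$. For these $n$ we get $\PP(F>a)\le e^{-Ma^2/8}$. Take $c(a)=\min(a^2/8,\,2^{-n_0}\ln2)$. This also covers $n\le n_0$, where $2e^{-c(a)M}\ge1$.
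\end{proof}

\end{document}
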